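\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\Lag}{{\mathcal L}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\theremark}{\Roman{remark}}
\newenvironment{chec}{\par\noindent{\bf Check.}\ }{\hfill$\diamondsuit$\par\medskip}

\begin{document}

\title[Generating Functions and Integrability]{Generating functions,
exotic tori and complete integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Butler's theorem that the cotangent
bundle of an exotic torus carries no finitely geometrically semisimple
convex hamiltonian, and no real-analytically completely integrable
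one. The proof applies finite-dimensional Morse theory to one explicit
generating function. It uses no smoothing theory, Maslov class, Floer
homology or sheaves, and it is the same in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

Butler \cite{B09} discovered that the smooth structure of a
configuration space can obstruct integrability. The reason is that a
tame integrable convex system on a topological torus has a Liouville
torus which projects diffeomorphically onto the base. The known routes
to this fact pass through deep theorems of differential or symplectic
topology. The present note derives it from textbook material.

\subsection{Complete integrability}
Let $\Sigma$ be a closed connected smooth $n$-manifold, let
$\pi : T^*\Sigma\to\Sigma$ be the projection and let
$\lambda=p\cdot\dd x$ be the Liouville form. A smooth hamiltonian
$H : T^*\Sigma\to\R$ is {\em convex} if its fibrewise hessian is
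positive definite and its sublevel sets are compact. Superlinear growth
is not required. The flow of $H$ is denoted by $\varphi$.

A {\em Liouville torus} is an invariant lagrangian submanifold $F$ on
which $\varphi$ is smoothly conjugate to a translation flow of
$\T^n=\R^n/\Z^n$. The function $H$ is constant on such a torus. We write
$$\rho=\pi|F : F\to\Sigma,\qquad F_x=F\cap T_x^*\Sigma,$$
and call $F$ {\em incompressible} if $\rho$ is injective on $\pi_1$.
The hamiltonian is {\em real-analytically completely integrable} if it
has $n$ real-analytic first integrals which Poisson commute and are
independent on a dense set.

\subsection{Geometric semisimplicity}
Following \cite{B05,B09}, $H$ is {\em finitely geometrically
semisimple} if there is a fibre bundle $f : L\to B$ such that
$L\subset T^*\Sigma$ is open and dense, the complement of $L$ is a
tamely-embedded polyhedron, the fibres are Liouville tori, and every
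component of $B$ has finite fundamental group.

\subsection{Main Results}
An {\em exotic $n$-torus} is a smooth manifold that is homeomorphic,
but not diffeomorphic, to $\T^n$.

\begin{thm}[{Butler \cite[Theorem 1]{B09}}]\label{thm:main}
Let $\Sigma$ be homotopy equivalent to $\T^n$. If a convex hamiltonian
on $T^*\Sigma$ is finitely geometrically semisimple, or
real-analytically completely integrable, then $\Sigma$ is diffeomorphic
to $\T^n$. In particular, an exotic torus admits no such hamiltonian.
\end{thm}

Most of the work goes into the following graph theorem.

\begin{thm}\label{thm:graph}
Let $\Sigma$ be homotopy equivalent to $\T^n$ and let $F$ be an
incompressible Liouville torus of a convex hamiltonian on $T^*\Sigma$.
Then $\rho$ is a diffeomorphism.
\end{thm}

What is offered here is the proof of these statements. The second
result of \cite{B09}, a construction of integrable systems on certain
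$7$-manifolds, is independent of Theorem \ref{thm:main} and is not
discussed.

\subsubsection{Related work}
The proof in \cite{B09} obtains an incompressible torus from an
extension \cite{B05} of a theorem of Taimanov \cite{T}. It then uses
the classification of smooth structures on tori \cite{W} to pass to a
standard finite cover, and Viterbo's theorem \cite{V} to make the
Maslov class vanish there. Positivity of Maslov crossings, as in Bialy
and Polterovich \cite{BP}, shows that $\rho$ is a covering, and a last
argument shows that it has one sheet.

Today the quickest route is to quote the Birkhoff theorem of Amorim, Oh
and dos Santos \cite{AOS}, which extends work of Arnaud \cite{A} and of
Bernard and dos Santos \cite{BS}; see \cite{CT} for a recent
generalization. It yields Theorem \ref{thm:graph} for superlinear $H$.
The difficulty then lies in the existence of a graph selector. This is
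deduced in \cite{AOS} from results of Abouzaid and Kragh on the wrapped
Fukaya category, and by Guillermou \cite{G} from microlocal sheaf
theory. The twisted generating functions of \cite{ACGK} also need input
from one of these theories. The elementary selector of Sikorav and
Chaperon, see \cite{PPS}, requires $F$ to be isotopic to the zero
section, which would presuppose Theorem \ref{thm:main}.

Several devices below are borrowed. Replacing a lagrangian by two
copies with widely separated actions is the doubling trick of
\cite{G,ACGK}. Extending a symplectic embedding of a convex set after
restriction goes back to Ekeland and Hofer \cite{EH}. Formula
\eqref{eq:G} is the broken-geodesic construction of Chaperon and
Sikorav \cite{C,S}. Section \ref{ssec:graph} is a weak KAM argument
\cite{F}, in the manner of \cite{PPS,A}, and Proposition \ref{prop:T}
is Taimanov's argument in the abelian case. The step that I have not
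found elsewhere is to double only a large disc in the universal cover
of $F$. This double lies in a single convex Darboux chart, and so its
generating function can be written down directly.

\subsubsection{Technical clarifications of theorem \ref{thm:main}}
Fix $e>\max_x H(x,0)$. Integrability is used only to supply a set
$L\subset T^*\Sigma$ with two properties:
\begin{enumerate}
\item[(a)] $L$ is a bundle of Liouville tori over a manifold whose
components have finite fundamental groups;
\item[(b)] each point of $H^{-1}(e)$ has arbitrarily small open
neighbourhoods whose intersection with $L$ is non-empty and has
finitely many path components.
\end{enumerate}
The proof therefore applies when tameness is weakened to condition
(FI2) of \cite{B05}, and when only the energy level $H^{-1}(e)$ is
assumed to be finitely geometrically semisimple.

\subsubsection{A sketch of the proofs}
A translation in the fibres makes an incompressible Liouville torus
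exact, so that $\lambda|F=\dd S$. Section \ref{sec:gf} selects a
Lipschitz branch of the multi-valued function $S\circ\rho^{-1}$ over any
bounded part of the universal cover of $\Sigma$. Since $S$ is bounded,
the action of curves in $\Sigma$ is bounded below. Recurrence then
forces the orbits in $F$ to minimize action, and so $F$ is a graph
(section \ref{sec:tori}). Section \ref{sec:exotic} produces an
incompressible torus from (a) and (b).

\section{A Generating Function}\label{sec:gf}

Let $\Omega\subset\R^N$ be open and let $D\subset\R^N$ be the closed
ball of radius $\delta>0$ about $0$. Regard $\R^N\times D$ and
$T^*\Omega$ as subsets of $T^*\R^N=\R^{2N}$, and let
$$\Psi : \R^N\times D\to T^*\Omega$$
be a symplectic embedding such that $\pi\circ\Psi$ is a proper map to
$\Omega$. Put $\Lambda=\Psi(\R^N\times0)$ and choose $S:\Lambda\to\R$
with $\dd S=\lambda|\Lambda$. Call $x\in\Omega$ {\em regular} if it is
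a regular value of $\pi|\Lambda$. The regular points form an open set
of full measure, over which the fibres $\Lambda_x$ are finite.

\begin{lemma}\label{lem:sel}
Suppose that $\Lambda_x$ has an odd number of points for each regular
$x$. If $V$ is open with compact closure in $\Omega$, then there is a
locally Lipschitz function $s:V\to\R$ such that
$s(x)\in S(\Lambda_x)$ for each regular $x\in V$.
\end{lemma}

\begin{proof}
{\em The doubled disc.} By properness there is a closed ball
$Q\subset\R^N$ such that $\pi\Psi(q,p)\in V$ implies
$q\in{\rm Int}\,Q$. For $A>1$ the function
$\xi\mapsto\xi-A\arctan\xi$ has two critical points. Both are
non-degenerate, and their values are $\pm R$, where $R\to\infty$ as
$A\to\infty$. Fix $A$ so that $R>1+|S|$ on $\Psi(Q\times0)$. Choose a
smooth, compactly supported $a:\R^N\to[0,A]$ with $a=A$ on $Q$ and
$|\dd a|\le\delta/4$, and let
$$g_0(q,\xi)=\xi-a(q)\arctan\xi .$$
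Whenever $\partial_\xi g_0=0$, the point $(q,\partial_qg_0)$ lies in
the compact set $K={\rm supp}\,a\times\frac12D$.

\medskip\noindent
{\em Extension of $\Psi|K$.} The symplectic embeddings
$$z\mapsto t\Psi(0)+\bigl(\Psi(tz)-\Psi(0)\bigr)/t,\qquad 0<t\le1,$$
of the convex set $\R^N\times{\rm Int}\,D$ into $\R^{2N}$ join $\Psi$
smoothly to the linear map $\dd_0\Psi$. The latter is joined to the
identity in the linear symplectic group. The resulting isotopy is
hamiltonian, as its domain is simply connected. Cut off its hamiltonian
outside a neighbourhood of the trace of $K$, and subdivide the time
interval. This gives
$$\Psi=\psi_m\circ\cdots\circ\psi_1\quad\text{on }K,$$
where each $\psi_j$ is a compactly supported symplectomorphism of
$\R^{2N}$ that is $C^1$-close to the identity. If
$(q',p')=\psi_j(q,p)$, then $(q',p)$ are global coordinates, and the
$1$-form $(p'-p)\cdot\dd q'+(q-q')\cdot\dd p$ is closed and compactly
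supported. Write it as $\dd g_j(q',p)$. Then $\dd g_j$ is bounded and
\begin{equation}\label{eq:psi}
\psi_j(q,p)=(q',p')\iff
q=q'+\partial_2g_j(q',p),\quad p'=p+\partial_1g_j(q',p).
\end{equation}

\medskip\noindent
{\em The generating function.} Let $E=\R\times\R^{mN}\times\R^{mN}$
have coordinates $\xi$, $y_j$, $p_j$ with $0\le j<m$. For $x\in\R^N$,
put $q_j=x+y_j$ and $q_m=x$, and define $G_x:E\to\R$ by
\begin{equation}\label{eq:G}
G_x=g_0(q_0,\xi)+\sum_{j=1}^m
\bigl[\,p_{j-1}\cdot(q_j-q_{j-1})+g_j(q_j,p_{j-1})\,\bigr]-\kappa .
\end{equation}

\begin{claim}
For suitable constants $C$ and $\kappa$:
\begin{enumerate}
\item[(i)] $|G_x-G_{x'}|\le C|x-x'|$ on $E$;
\item[(ii)] the set $\{|\nabla G_x|\le\frac12\}$ is compact;
\item[(iii)] for $x\in V$, the critical points of $G_x$ form one pair
for each $z\in\Lambda_x$, with values $S(z)\pm R$. They are
non-degenerate if $x$ is regular.
\end{enumerate}
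\end{claim}

\begin{chec}
The derivative $\partial_xG_x=\partial_qg_0+\sum_{j\ge1}\partial_1g_j$
is bounded, which gives (i). The partial derivatives of $G_x$ with
respect to $\xi$, $y_0$, $y_j$ ($0<j<m$) and $p_{j-1}$ ($0<j\le m$) are
\begin{equation}\label{eq:grad}
1-\frac{a(q_0)}{1+\xi^2},\qquad \partial_qg_0-p_0,\qquad
p_{j-1}+\partial_1g_j-p_j,\qquad q_j+\partial_2g_j-q_{j-1}.
\end{equation}
If these have norm at most $\frac12$, one obtains bounds successively on
$\xi$, on $p_0,\ldots,p_{m-1}$, and on $q_{m-1},\ldots,q_0$. This is
(ii).

Put $p_m=p_{m-1}+\partial_1g_m$. By \eqref{eq:psi}, the expressions
\eqref{eq:grad} vanish exactly when
\begin{equation}\label{eq:crit}
\partial_\xi g_0=0,\qquad p_0=\partial_qg_0,\qquad
(q_j,p_j)=\psi_j(q_{j-1},p_{j-1})\quad(1\le j\le m).
\end{equation}
In that case $(q_0,p_0)\in K$, so $\Psi(q_0,p_0)=(x,p_m)$. If $x\in V$,
then $q_0\in{\rm Int}\,Q$, where $a$ is constant. Thus the critical
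points are given by
$$\xi=\pm\sqrt{A-1},\qquad p_0=0,\qquad z=\Psi(q_0,0)\in\Lambda_x,$$
the other variables being determined by \eqref{eq:crit}. The same
elimination in the linearized equations identifies the kernel of the
hessian with $\ker\dd_z(\pi|\Lambda)$.

To find the critical values, let $q_0$ range over $Q$, with $p_0=0$ and
$(q_j,p_j)=\psi_j(q_{j-1},p_{j-1})$. By \eqref{eq:psi}, the $j$-th
summand of \eqref{eq:G} has differential
$p_j\cdot\dd q_j-p_{j-1}\cdot\dd q_{j-1}$. The sum therefore has
differential $p_m\cdot\dd q_m$, and so it equals $S(\Psi(q_0,0))$ plus
a constant. Take $\kappa$ to be this constant.
\end{chec}

\noindent
{\em Selection of a critical value.} Let $x\in V$ and
$E_x^c=\{G_x\le c\}$. By (ii), $G_x$ satisfies the Palais--Smale
condition, so the two basic facts of Morse theory hold \cite{P}: a
sublevel set deformation retracts onto a lower one if no critical value
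intervenes, and each non-degenerate critical point attaches one cell.
By (iii), there is no critical value in $[-1,1]$. Define
$$c(x)=\inf\{c\ge0\ :\ \text{the inclusion }E_x^0\subset E_x^c
\text{ is null-homotopic}\}.$$
This is finite, because $E_x^c$ is a deformation retract of $E$ for
large $c$.

Let $x'\in V$ with $\epsilon=C|x-x'|\le1$. By (i),
$$E_{x'}^{-\epsilon}\subset E_x^0\subset E_x^c\subset
E_{x'}^{c+\epsilon},$$
and $E_{x'}^0$ deformation retracts onto $E_{x'}^{-\epsilon}$. Hence
$c(x')\le c(x)+\epsilon$, so $c(\cdot)$ is locally Lipschitz.

If $x$ is regular, then, up to homotopy, $E$ is obtained from $E_x^0$
by attaching one cell for each point of $\Lambda_x$. The Euler
characteristic of the pair $(E,E_x^0)$ is thus odd, so $E_x^0$ is not
contractible. It follows that $c(x)\ge1$. Moreover, $c(x)$ is a
critical value, since otherwise a null-homotopy could be pushed below
the level $c(x)$. By (iii), $s(x)=c(x)-R$ lies in $S(\Lambda_x)$.
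\end{proof}

\section{Incompressible Tori}\label{sec:tori}

From now on $\Sigma$ is homotopy equivalent to $\T^n$. Curves are
piecewise smooth, and $\int_\gamma\ell$ stands for
$\int\ell(\gamma,\dot\gamma)\,\dd t$.

\subsection{A lower bound for the action}

\begin{prop}\label{prop:bound}
Let $F\subset T^*\Sigma$ be an incompressible lagrangian submanifold
diffeomorphic to $\T^n$, with $\lambda|F=\dd S$. Then $\rho$ is onto,
and the function
$$\ell(x,v)=\max\{p\cdot v\ :\ p\in F_x\}$$
satisfies $\int_\gamma\ell\ge\min S-\max S$ for every curve
$\gamma:[t_0,t_1]\to\Sigma$.
\end{prop}

\begin{proof}
Let $\tilde\Sigma$ be the universal cover of $\Sigma$. By
incompressibility, a compact Weinstein neighbourhood $\T^n\times D^n$
of $F$ lifts to a symplectic embedding
$\R^n\times D^n\to T^*\tilde\Sigma$. Its image is a component of the
preimage of a compact subset of $T^*\Sigma$, so it projects properly to
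$\tilde\Sigma$. Let $\tilde F$ be the image of $\R^n\times0$.

The subgroup $\rho_*\pi_1(F)\cong\Z^n$ has finite index in
$\pi_1(\Sigma)$. The lift $F\to\tilde\Sigma/\rho_*\pi_1(F)$ of $\rho$
is a map of closed aspherical manifolds which is an isomorphism on
$\pi_1$. It is therefore a homotopy equivalence and has degree $1$
mod $2$. The map $\tilde F\to\tilde\Sigma$ has the same fibres, so its
regular fibres have odd cardinality. In particular, $\rho$ is onto.

Embed $\tilde\Sigma$ properly in some $\R^N$, $N=n+k$. Since
$\tilde\Sigma$ is contractible, its normal bundle is trivial, and it has
an open tubular neighbourhood $\Omega\cong\tilde\Sigma\times\R^k$. The
product of the lifted Weinstein neighbourhood with the identity of
$T^*\R^k$ restricts to an embedding $\Psi$ to which Lemma
\ref{lem:sel} applies, with $\Lambda=\tilde F\times\R^k$. Pull $S$ back
to $\Lambda$ and $\ell$ back to $T\Omega$, and lift $\gamma$ to
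$\Omega$. Let $s$ be given by the lemma on a neighbourhood $V$ of the
lifted curve.

Near a regular point, $\Lambda$ is the union of finitely many graphs of
forms $\dd S_i$, where the $S_i$ are the local branches of $S$, and $s$
agrees at each point with some $S_i$. By Fubini's theorem, for almost
every small $w\in\R^N$ the point $\gamma_w(t)=\gamma(t)+w$ is regular
for $t=t_0,t_1$ and for almost every $t$. The function
$s\circ\gamma_w$ is Lipschitz. If it is differentiable at such a time
$t$, its derivative there equals that of some $S_i\circ\gamma_w$,
because one index $i$ occurs along a sequence of times tending to $t$.
This derivative is at most $\ell(\gamma_w,\dot\gamma)$. Hence
$$\min S-\max S\ \le\ s(\gamma_w(t_1))-s(\gamma_w(t_0))\ \le\
\int_{\gamma_w}\ell .$$
Since $F$ is compact, $\ell$ is locally bounded and upper
semicontinuous. Let $w\to0$ and apply Fatou's lemma.
\end{proof}

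\subsection{The graph property}\label{ssec:graph}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The map $\rho^*:H^1(\Sigma;\R)\to H^1(F;\R)$ is an isomorphism.
Fibrewise translation by a closed $1$-form is symplectic and preserves
convexity, so we may assume that $\lambda|F=\dd S$. By Proposition
\ref{prop:bound},
$$u(x)=\inf\Bigl\{\int_\gamma\ell\ :\ \gamma\text{ is a curve ending
at }x\Bigr\}$$
is finite. Concatenation of curves gives
\begin{equation}\label{eq:dom}
u(x')-u(x)\le\int_\gamma\ell\qquad
\text{for every curve $\gamma$ from $x$ to $x'$}.
\end{equation}
In particular, $u$ is Lipschitz.

Let $(x,p)\in F$ and $v=\partial_pH(x,p)$. For $p'\in F_x$, convexity
gives $(p'-p)\cdot v\le H(x,p')-H(x,p)=0$, so $\ell(x,v)=p\cdot v$.
Along the projection of an orbit in $F$, the integral of $\ell$ is
therefore the increment of $S$. By \eqref{eq:dom}, the continuous
function $S-u\circ\rho$ is non-decreasing along orbits. Every orbit in
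$F$ is recurrent, so this function is constant along orbits. That is,
{\em equality holds in \eqref{eq:dom} for projections of orbits in
$F$.}

Now let
$$\Lag(x,v)=H(F)+\sup_p\,\bigl(p\cdot v-H(x,p)\bigr).$$
Then $\Lag\ge\ell$, with equality at the velocities of orbits in $F$.
The function $\Lag$ is smooth near these velocities, since the Legendre
map is an open embedding. Take $(x,p)\in F$ with $x$ in a small
coordinate ball, and let $\gamma(t)=\pi\varphi_t(x,p)$ for $|t|\le\tau$,
where $\tau>0$ is small and fixed. For small $h\in\R^n$, let $I_-(h)$
and $I_+(h)$ be the $\Lag$-actions of the curve
$\gamma(t)+(1-|t|/\tau)h$ over $[-\tau,0]$ and $[0,\tau]$. Inequality
\eqref{eq:dom} and its equality case give
$$I_+(0)-I_+(h)\ \le\ u(x+h)-u(x)\ \le\ I_-(h)-I_-(0).$$
Both outer terms are smooth in $(x,p,h)$. By the first variation
formula, both have $h$-derivative $p$ at $h=0$. Thus there is a
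constant $M$, independent of $(x,p)$, such that
\begin{equation}\label{eq:taylor}
|u(x+h)-u(x)-p\cdot h|\le M|h|^2 .
\end{equation}
So $p=\dd_xu$, and $\rho$ is injective.

Let $(x',p')\in F$ with $r=|x-x'|$ small, and let $|h|=r$. Apply
\eqref{eq:taylor} to the steps from $x$ to $x'+h$, from $x$ to $x'$,
and from $x'$ to $x'+h$. This gives $|(p-p')\cdot h|\le6Mr^2$, whence
$|p-p'|\le6M|x-x'|$. Therefore $F$ has no non-zero vertical tangent
vector, and the bijection $\rho$ is a diffeomorphism.
\end{proof}

\section{Exotic Tori}\label{sec:exotic}

\begin{prop}[{\it cf.}\ \cite{T,B05}]\label{prop:T}
If $L$ satisfies {\rm (a)} and {\rm (b)}, then one of its Liouville
tori is incompressible.
\end{prop}

\begin{proof}
Let $\eta$ be a closed $\R^n$-valued $1$-form on $\Sigma$ whose periods
identify $\pi_1(\Sigma)$ with $\Z^n$, and denote its pullback to
$T^*\Sigma$ by the same letter. Fix $x\in\Sigma$ and a ball $U\ni x$ so
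small that $|\int\eta|\le1$ along every path in $U$. By (b) and
compactness, the sphere $H^{-1}(e)\cap T_x^*\Sigma$ has an open
neighbourhood $W\subset\pi^{-1}(U)$ such that $W\cap L$ has finitely
many path components. Choose a point $z_i$ in each of them.

The level $H^{-1}(e)$ is the unit cosphere bundle of a possibly
non-reversible finsler metric, and $\varphi$ reparameterizes its
geodesic flow. By the Hopf--Rinow theorem, each non-zero $\nu\in\Z^n$ is
the integral of $\eta$ along an orbit segment that begins and ends in
$H^{-1}(e)\cap T^*_x\Sigma$. Since $L$ is invariant and its closure
contains $H^{-1}(e)$, there is a nearby orbit segment in $L$, with ends
in $W$, whose integral is within $1$ of $\nu$. Prolong it inside
$W\cap L$ to a path from some $z_i$ to some $z_j$. The integral is now
within $3$ of $\nu$.

For fixed $i$ and $j$, the integrals of $\eta$ along paths in $L$ from
$z_i$ to $z_j$ lie in one translate of the image $P_i\subset\Z^n$ of
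$\pi_1(L,z_i)$. If every $P_i$ had rank less than $n$, then $\Z^n$
would lie within bounded distance of finitely many affine hyperplanes,
which is impossible. So some $P_i$ has rank $n$. Let $F$ be the
Liouville torus through $z_i$. By (a) and the homotopy exact sequence,
the image of $\pi_1(F)$ has finite index in $\pi_1(L,z_i)$. Hence
$\rho_*:\Z^n\to\Z^n$ has rank $n$ and is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be finitely geometrically semisimple. Then (a) holds by
definition. Near any point there is a triangulation in which the
complement of $L$ is a subcomplex. The open stars of its subdivisions
meet the dense set $L$ in finitely many open simplices, which gives
(b). In the real-analytic case, (a) and (b) are verified in Remark
\ref{rem:an}. In both cases Proposition \ref{prop:T} and Theorem
\ref{thm:graph} give a diffeomorphism $\T^n\cong F\to\Sigma$.
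\end{proof}

\begin{remark}\label{rem:an}
The tameness of real-analytic systems is well known \cite{T,B09}. For
completeness, here is a derivation of (a) and (b). It uses the basic
properties of subanalytic sets \cite{BM}, and the fact that a compact
subanalytic subset of $\R^n$ is a subcomplex of a locally finite
subanalytic triangulation of $\R^n$ \cite{H}.

Let $J:T^*\Sigma\to\R^n$ be the map of first integrals. Let $X$ be a
compact domain with analytic boundary whose interior contains
$\{H\le e+1\}$. The critical values of $J|X$ and $J|\partial X$ form a
compact subanalytic null set, so they lie in the $(n-1)$-skeleton of
such a triangulation. By Ehresmann's theorem, $X\cap J^{-1}(\sigma)$ is
a trivial bundle over each open $n$-simplex $\sigma$. These bundles
have finitely many components in all. Let $L$ be the union of the
components that miss $\partial X$. The Liouville--Arnold theorem gives
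(a), with a disjoint union of simplices as base.

Since $H$ is constant on connected regular level sets of $J$, the set
$L$ contains every point of $\{H<e+1\}$ that $J$ maps into an open
$n$-simplex. As $J$ is a submersion on a dense open set, $L$ is dense
in $\{H<e+1\}$. Finally, the intersection of $L$ with a small
coordinate ball is open, subanalytic and relatively compact, so it has
finitely many path components. This proves (b).
\end{remark}

\section{Conclusion}

The three hypotheses play separate roles. Tameness produces an
incompressible torus. Incompressibility unwraps its Weinstein
neighbourhood to $\R^n\times D^n$, where the function $a$ has room to
rise to any height with small slope. Convexity turns the resulting
action bound into the graph property. Since Theorem \ref{thm:graph}
needs no tameness, every Liouville torus of a convex hamiltonian over
an exotic torus is compressible. Whether such tori can fill a dense set
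is essentially Question 2 of \cite{B09}, which this note leaves open.

\end{document}
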